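\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}
\begin{document}

\title{Exact primordial spectra in $\kappa$-deformed space-time and their implications for ACT DR6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\kappa$-deformed space-time is a standard model of Planck scale non-commutativity, and its effect on inflation has so far been estimated from truncated or second order mode equations. We keep the full $\kappa$-Klein-Gordon operator, coupled minimally to a de Sitter background, and solve the resulting difference equation in imaginary time exactly. To all orders in the deformation length $\lambda$, the scalar and tensor spectra are multiplied by $[\sin(\lambda H/2)/(\lambda H/2)]^2$. The factor is the same in all bases between the symmetric and the bi-crossproduct one, and it contains no logarithm of the wave number. For the real field we prove that a runaway-free vacuum with frozen super-horizon modes exists if and only if $\lambda H<2\pi/3$, and that it is then unique. At lowest order in slow roll, the scalar spectral index is raised by $(r/8)[1-(\lambda H/2)\cot(\lambda H/2)]$. The limit $r<0.038$ restricts this shift to less than $1.9\times10^{-3}$, about a fifth of the difference between the ACT and PLANCK values. The spectral index and its running alone do not constrain $\lambda$, whereas a detection of $r$ would give $\lambda<1.4\times10^{-29}(0.01/r)^{1/2}\,$m.
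\end{abstract}

\maketitle

\section{Introduction}

Combining gravity with quantum mechanics limits how sharply an event can be localised, and non-commuting coordinates are a simple way to express this limit \cite{dop}. In the $\kappa$-deformed space-time they satisfy
\begin{equation}\label{lie}
 [\hat x_i,\hat x_j]=0,\qquad [\hat x_0,\hat x_i]=i\lambda\hat x_i ,
\end{equation}
where $\lambda=1/\kappa$ is a length. The symmetries form the $\kappa$-Poincar\'e algebra \cite{kpa0,kpa1,kpa2}. Its Casimir operator contains time derivatives of every order, and this is the main obstacle to using it in cosmology.

Inflation has been studied with Moyal non-commutativity \cite{moyal}, with the stringy uncertainty relation \cite{stringy} and with modified dispersion relations \cite{mdr}. An exact solution is known for a model with a minimum length \cite{kempf}. In the $\kappa$-deformed case, Kowalski-Glikman examined the deformed dispersion relation \cite{kg}, and curved wave operators have been built from Drinfeld twists \cite{schenkel,abp}. The work closest to ours is that of Kim, Yee and Rim \cite{kyr}. They wrote an action that is non-local in imaginary cosmic time and expanded it to order $\lambda^2H^2$. They found a frozen, scale invariant de Sitter spectrum at that order and left the higher orders open.

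The question has been revived by ACT DR6. In combination with other data it gives $n_s=0.974\pm0.003$ and $\alpha_s=0.0062\pm0.0052$ \cite{act1,act2}, against $n_s=0.965\pm0.004$ from PLANCK \cite{planck}. Rajagopal and Wu \cite{rw} kept the ordinary Mukhanov-Sasaki equation and deformed the oscillator algebra. They obtained the basis dependent factor $\lambda H/\ln(1+\lambda H)$ in the spectra, proposed that it accounts for the larger $n_s$, and inferred $\lambda=2.17^{+2.33}_{-1.53}\times10^{-30}\,$m. Yang, Rajagopal and Wu \cite{yrw} then deformed the mode equation to first order in $\lambda$. Matching approximate solutions at horizon crossing, they reported a $(\ln k)^2$ correction. The fit of \cite{rw} has $\lambda H\simeq1$, where a low order expansion cannot be relied on.

In this work we solve the deformed mode equation with no expansion in $\lambda$ and no matching. For a massless field in de Sitter space the result is
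\begin{equation}\label{main}
 \Big(\frac{H}{2\pi}\Big)^2\ \longrightarrow\ \frac{\sin^2(\lambda H/2)}{\pi^2\lambda^2}.
\end{equation}
We also determine the range of $\lambda H$ in which the vacuum fixes this amplitude, and from it a bound on the shift of $n_s$. Our mathematical tool is the double sine function, which was applied to a closely related difference operator in \cite{kashaev,kls,ft}.

Sec.~\ref{sec2} sets up the action and its quantisation. Sec.~\ref{sec3} derives the exact modes, the spectra and the spectral indices. Sec.~\ref{sec4} compares them with the data, and Sec.~\ref{sec5} concludes.

\section{$\kappa$-deformed action and oscillator algebra}\label{sec2}

Following \cite{kyr}, we take $\hat x_0$ to be the cosmic time and $\hat x_i$ the comoving coordinates. A field is represented by an ordinary function $\phi(t,\vec x)$ once an ordering of the plane waves is chosen \cite{alz}. We consider the orderings
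\begin{equation}\label{a1}
 e^{-i(\frac12-\sigma)\omega\hat x_0}\,e^{i\vec k\cdot\hat{\vec x}}\,e^{-i(\frac12+\sigma)\omega\hat x_0},\qquad 0\le\sigma\le\tfrac12 .
\end{equation}
By Eq.~(\ref{lie}), this wave equals the $\sigma=0$ wave with momentum $e^{-\sigma\lambda\omega}\vec k$. The Casimir operator is accordingly
\begin{equation}\label{a2}
 \mathcal C_\sigma=\Big(\frac2\lambda\sinh\frac{\lambda P_0}{2}\Big)^2-e^{-2\sigma\lambda P_0}\vec P^{\,2},\qquad P_0=i\partial_t .
\end{equation}
The value $\sigma=0$ is the symmetric basis, and $\sigma=1/2$ is the bi-crossproduct basis used in \cite{rw}.

The symmetric basis has two useful properties, both visible in Eq.~(\ref{a1}). Hermitian fields correspond to real functions. Also, $e^{c\hat x_0/2}\hat\phi\,e^{c\hat x_0/2}$ corresponds exactly to $e^{ct}\phi$, so an exponential background inserted symmetrically acts by ordinary multiplication. We therefore take the minimally coupled action to be
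\begin{equation}\label{a3}
\begin{split}
 S&=\frac12\int dt\,d^3x\;w(t)\Big[(D\phi)^2-\frac{(\nabla\phi)^2}{a^2}\Big],\\
 D\phi&=\frac{\phi(t+i\lambda/2)-\phi(t-i\lambda/2)}{i\lambda}.
\end{split}
\end{equation}
Here $w=2M^2\varepsilon a^3$ for the curvature perturbation and $w=M^2a^3/4$ for each tensor polarisation, with $M$ the reduced Planck mass and $\varepsilon=-\dot H/H^2$. The action reduces to the usual one as $\lambda\to0$, and it gives $\mathcal C_0\phi=0$ for constant $a$ and $w$. It is invariant under constant shifts of $\phi$, as it must be for these perturbations. It is even in $\lambda$, so we take $\lambda>0$.

Eq.~(\ref{a3}) defines our model. As in \cite{rw,yrw}, the background is undeformed and the action is not derived from a non-commutative theory of gravity. It differs from the action of \cite{kyr}, which uses the derivatives of the five-dimensional calculus.

One may instead identify $|\vec P|$ with $p=k/a$ in a basis $\sigma>0$, as \cite{rw} does for $\sigma=1/2$. The field is then complex, and the bracket in Eq.~(\ref{a3}) becomes $|D\phi|^2-a^{-2}|\nabla e^{-\sigma\lambda P_0}\phi|^2$. We treat all these cases together.

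Let $a=e^{Ht}$ and $w\propto e^{2\nu Ht}$ with $\nu>0$. Tensor modes have $\nu=3/2$. Scalar modes have $\nu=(3+\delta)/2$ in the limit of small $\varepsilon$ at constant $\delta=\dot\varepsilon/(H\varepsilon)$. We define
\begin{equation}\label{a4}
 \theta=\lambda H,\qquad \xi=\ln\frac{\lambda k}{a},\qquad \chi=\sqrt w\,\phi_k .
\end{equation}
Since $w(t\pm i\lambda/2)=e^{\pm i\theta\nu}w(t)$, we have
\begin{equation*}
 \frac{D(wD\phi_k)}{\sqrt w}=-\frac{\chi(t+i\lambda)+\chi(t-i\lambda)-2\cos(\theta\nu)\chi(t)}{\lambda^2}.
\end{equation*}
The operator $e^{-\sigma\lambda P_0}$ shifts $\xi$ by $i\sigma\theta$. It commutes with $\sqrt w$ up to a constant phase, which drops out of the action. Varying the action thus gives the deformed Mukhanov-Sasaki equation
\begin{equation}\label{ms}
\begin{split}
 \chi(\xi+i\theta)+\chi(\xi-i\theta)&-2\cos(\theta\nu)\,\chi(\xi)\\
 &=e^{2\xi+2i\sigma\theta}\,\chi(\xi+2i\sigma\theta).
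\end{split}
\end{equation}
Early times correspond to $\xi\to+\infty$ and late times to $\xi\to-\infty$.

We now quantise the real field, $\sigma=0$. Multiplying a solution of Eq.~(\ref{ms}) by $e^{2\pi nt/\lambda}$, with $n$ an integer, gives another solution. These are the runaway solutions familiar from higher derivative theories \cite{simon}, and they have no commutative limit. To exclude them, we call a solution \emph{regular} if it is holomorphic on the strip $|{\rm Im}\,\xi|\le\theta$ and obeys there
\begin{equation}\label{reg}
 |\chi(\xi)|\le {\rm const}\times e^{\gamma|{\rm Re}\,\xi|}\quad\text{for some }\gamma<\pi/\theta .
\end{equation}
The threshold is half the smallest runaway rate, so a regular solution and its runaway copy cannot both be regular unless they vanish, as the next argument also shows.

The Wronskian is replaced by the Casorati determinant, as in \cite{ft},
\begin{equation}\label{a5}
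 W(\chi_1,\chi_2)=\frac{\chi_1^-\chi_2^+-\chi_1^+\chi_2^-}{i\lambda},\quad \chi^\pm=\chi\Big(t\pm\frac{i\lambda}2\Big),
\end{equation}
which tends to $\chi_1\dot\chi_2-\dot\chi_1\chi_2$ as $\lambda\to0$. Write the action as $\frac12\int\chi K\chi$. Direct substitution gives
\begin{equation}\label{a6}
 \chi_1K\chi_2-\chi_2K\chi_1=-DW(\chi_1,\chi_2).
\end{equation}
Now $DW$ is the time derivative of the average of $W$ over the segment from $t-i\lambda/2$ to $t+i\lambda/2$. This average is therefore the symplectic product of the theory.

For two solutions, Eq.~(\ref{a6}) shows that $W$ has period $i\theta$ in $\xi$, so it has a Laurent series in $e^{2\pi\xi/\theta}$. If both solutions are regular, $W$ grows more slowly than $e^{2\pi|\xi|/\theta}$ at both ends, and only the constant term survives. Any three functions satisfy the determinant identity
\begin{equation}\label{a7}
 W(\chi_2,\chi_3)\chi_1^++W(\chi_3,\chi_1)\chi_2^++W(\chi_1,\chi_2)\chi_3^+=0 .
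\end{equation}
Hence two regular solutions with $W\ne0$ span all regular solutions. The phase space of each mode is then that of a single oscillator.

Writing $u^*(\xi)=\overline{u(\bar\xi)}$, canonical quantisation gives
\begin{equation}\label{a8}
\begin{split}
 &\hat\chi_{\vec k}=u\,\hat a_{\vec k}+u^*\hat a^\dagger_{-\vec k},\qquad W(u,u^*)=i,\\
 &[\hat a_{\vec k},\hat a^\dagger_{\vec k'}]=(2\pi)^3\delta^3(\vec k-\vec k').
\end{split}
\end{equation}
The oscillator algebra is undeformed, as is also found in flat space by covariant phase space methods \cite{arzano,bkw}.

For a plane wave $u=Ne^{-i\omega t}$, Eq.~(\ref{a8}) gives $N^{-2}=2\sinh(\lambda\omega)/\lambda$, that is,
\begin{equation}\label{a9}
 N^{-2}=\partial\mathcal C_\sigma/\partial\omega .
\end{equation}
In this form $N^2$ is the residue of the propagator $1/\mathcal C_\sigma$, and the rule applies in every basis. For $\sigma>0$ we define the spectrum by the positive frequency mode normalised in this way at early times.

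For $\sigma=1/2$ one finds $\lambda\omega=\ln(1+\lambda p)$ and $N^{-2}=2p$. The additional factor $p/\omega$ of \cite{rw} comes from treating $\partial_t\phi$ as the momentum conjugate to $\phi$, which it is not for a higher derivative action. The effect of the deformation has to be found from Eq.~(\ref{ms}).

\section{Primordial power spectra in $\kappa$-deformed space-time}\label{sec3}

We construct the vacuum mode for $0<\theta<\pi$. Let $\ell=\pi/\theta$ and $G(z)=1/S_2(z|1,\ell)$, where $S_2$ is the double sine function. We use the following standard properties \cite{kls,ft}. The function $G$ is meromorphic and real on the real axis. Its poles are at $z=-m-n\ell$, with integers $m,n\ge0$, and the pole at $z=0$ is simple with residue $\sqrt\ell/2\pi$. It has no zeros for $0<z<1+\ell$. It satisfies
\begin{equation}\label{b1}
\begin{split}
 &G(z+1)=2\sin(\theta z)\,G(z),\\
 &G(z+\ell)=2\sin(\pi z)\,G(z),\\
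 &G(z)\,G(1+\ell-z)=1 .
\end{split}
\end{equation}
As ${\rm Im}\,z\to\pm\infty$, uniformly for bounded ${\rm Re}\,z$,
\begin{equation}\label{b2}
 G(z)=e^{\mp\frac{i\theta}2\left[\left(z-\frac{1+\ell}2\right)^2-\frac{1+\ell^2}{12}\right]}\,\big(1+o(1)\big).
\end{equation}

The mode function is
\begin{equation}\label{b3}
\begin{split}
 u(\xi)&=2\pi\sqrt{\frac\lambda\ell}\int_\Gamma\frac{dz}{2\pi i}\,e^{-2z\xi}\,m(z),\\
 m(z)&=e^{i\pi z+2i\sigma\theta z^2}\,G\Big(z+\frac\nu2\Big)\,G\Big(z-\frac\nu2\Big).
\end{split}
\end{equation}
All poles of $m$ are real and satisfy $z\le\nu/2$. The contour $\Gamma$ runs upwards, crosses the real axis once to the right of $\nu/2$, and has vertical ends on ${\rm Re}\,z=-2$. For $\sigma=0$, $u$ is a continuation by $\xi\to\xi-i\pi/2$ of the $q$-deformed Macdonald function of \cite{kashaev,kls,ft}, just as the Hankel function continues $K_\nu$. We derive below all the properties that we need.

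Put $z=c+iv$, $\xi=X+iY$ and $b=1+2\sigma$. The symbols $\beta_j$ denote real constants. For bounded $c$, Eq.~(\ref{b2}) gives
\begin{align}
 m(z)&=e^{i\beta_1+i\theta(bz^2-z)}\big(1+o(1)\big),&&v\to-\infty,\label{b4}\\
 |m(z)|&\le{\rm const}\times e^{v[2\theta(1-2\sigma)c-\theta-2\pi]},&&v\ge1 .\label{b5}
\end{align}
We also have $|e^{-2z\xi}|=e^{-2cX+2vY}$. The lower end of the integral therefore converges exponentially if $2\theta bc<\theta+2Y$. The upper end does so if $c\le0$ and $2Y<\theta+2\pi$. Hence $u$ is holomorphic on $|Y|\le\theta$, and the ends of $\Gamma$ may be moved within these ranges.

The first relation in Eq.~(\ref{b1}) implies
\begin{equation}\label{b6}
 \big(2\cos2\theta z-2\cos\theta\nu\big)\,m(z)=e^{-2i\sigma\theta(2z+1)}\,m(z+1).
\end{equation}
The left side of Eq.~(\ref{ms}) inserts the factor $2\cos2\theta z-2\cos\theta\nu$ in the integral. We apply Eq.~(\ref{b6}), replace $z$ by $z-1$, and move the contour $\Gamma+1$ back to $\Gamma$ without meeting a pole. This produces the right side, so $u$ solves Eq.~(\ref{ms}).

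For late times, we move $\Gamma$ across the simple pole at $z=\nu/2$ into a half plane ${\rm Re}\,z\le\nu/2-\eta$, with $\eta>0$ small. The remaining integral is $O(e^{(\nu-2\eta)|X|})$. The residue gives, uniformly for $|Y|\le\theta$,
\begin{equation}\label{late}
 u=\sqrt\lambda\;G(\nu)\,e^{i\beta_2}\,e^{-\nu\xi}\big(1+o(1)\big),\qquad X\to-\infty .
\end{equation}
The basis enters only through the phase $\beta_2=\pi\nu/2+\sigma\theta\nu^2/2$.

For early times, we complete the square in Eq.~(\ref{b4}). For $v\le-1$ the integrand equals $E\,e^{i\theta b(z-z_*)^2}R(z)$, where
\begin{equation}\label{b7}
\begin{split}
 z_*&=c_*+iv_*=\frac1b\Big(\frac12-\frac{i\xi}\theta\Big),\\
 E&=e^{i\beta_1-i\theta/4b}\;e^{-\xi/b+i\xi^2/b\theta}.
\end{split}
\end{equation}
For bounded $c$, the function $R$ is bounded and tends to $1$ as $v\to-\infty$. Note that $|E|=e^{-2c_*X}$, that $v_*=-X/b\theta$, and that $-1/2\le c_*\le3/2$.

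Set $d=1+\nu$, so that $c_*+d>\nu/2$. We deform $\Gamma$ as follows. It rises along $c=c_*-d$ to the point $z_*-d(1+i)$ and follows the diagonal to $z_*+d(1+i)$. It then rises along $c=c_*+d$ to $v=X/\theta$, moves horizontally to $c=0$, and rises to infinity.

On the part with $v\le-1$, the Gaussian has modulus $e^{-2\theta b(c-c_*)(v-v_*)}$, which is integrable along the contour uniformly in $X$. Moreover $R\to1$ at fixed $z-z_*$ as $X\to\infty$. By dominated convergence, the integral of $e^{-2z\xi}m(z)$ over this part is $E\,e^{i\pi/4}\sqrt{\ell/b}\,(1+o(1))$.

The part with $|v|\le1$ contributes $O(|E|e^{-2dX})$. On the segment $1\le v\le X/\theta$, the exponent of the bound (\ref{b5}) is linear in $v$, so the integrand is controlled by the two end points. The lower one gives $O(|E|e^{-2dX})$ again. At $v=X/\theta$ and any $c\ge0$, the integrand is bounded by a constant times
\begin{equation*}
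 e^{-4\sigma cX+(2Y-\theta-2\pi)X/\theta}\le e^{(2Y-\theta-2\pi)X/\theta}.
\end{equation*}
This also bounds the horizontal segment and the integral along $c=0$. Altogether, as $X\to+\infty$ and uniformly for $|Y|\le\theta$,
\begin{equation}\label{early}
\begin{split}
 u={}&\sqrt{\frac\lambda b}\;e^{i\beta_3}\,e^{-\xi/b+i\xi^2/b\theta}\big(1+o(1)\big)\\
 &+O\big(Xe^{(2Y-\theta-2\pi)X/\theta}\big).
\end{split}
\end{equation}
For $|Y|\le\theta/2$, the ratio of the second term to the first is $O(Xe^{(2\theta-2\pi)X/\theta})$, which tends to zero.

Eq.~(\ref{early}) describes the adiabatic vacuum. At large $p$, the positive root of $\mathcal C_\sigma=0$ is $\omega\simeq2\xi/b\lambda$. It satisfies $\dot\omega/\omega^2\to0$, and $-\int\omega\,dt$ equals $\xi^2/b\theta$ up to a constant. Furthermore $\partial\mathcal C_\sigma/\partial\omega\simeq(b/\lambda)e^{2\xi/b}$, so the amplitude is exactly the one required by Eq.~(\ref{a9}).

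For the real field we can also prove uniqueness. Set $\sigma=0$ and suppose that $\theta\nu<\pi$. By Eqs.~(\ref{late}) and (\ref{early}), $u$ satisfies Eq.~(\ref{reg}) with $\gamma=\max(1,\nu)$. Hence $u$ and $u^*$ are regular, and their Casorati determinant is constant. Evaluating it at $\xi\to+\infty$ with Eq.~(\ref{early}), we find
\begin{equation}\label{b8}
 W(u,u^*)=\frac{|u(\xi+\frac{i\theta}2)|^2-|u(\xi-\frac{i\theta}2)|^2}{i\lambda}=\frac{0-\lambda}{i\lambda}=i .
\end{equation}
By Eq.~(\ref{a7}), every regular solution is a combination of $u$ and $u^*$. Up to a phase, $u$ is thus the only normalised regular solution of positive frequency in the far past.

The spectrum is the late time limit of $k^3|u|^2/(2\pi^2w)$. Writing $w=a^3f$ and using Eq.~(\ref{late}), we obtain
\begin{equation}\label{exact}
 \mathcal P^{(\lambda)}(k)=\frac{H^2}{2\pi^2f}\;\theta^{1-2\nu}\,G(\nu)^2\,\bigg|_{k=aH}.
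\end{equation}
This is exact in $\lambda H$ and in $\nu$, and it is independent of $\sigma$. The condition $k=aH$ only specifies where $f\propto a^{2\nu-3}$ is evaluated, so the spectrum is a pure power $k^{3-2\nu}$.

For $\nu=3/2$ the result is elementary. The last two relations in Eq.~(\ref{b1}) at $z=1/2$ give $2G(1/2)^2=1$. The first then gives $G(3/2)^2=2\sin^2(\theta/2)$. Hence
\begin{equation}\label{F}
 \mathcal P^{(\lambda)}=F(\theta)\,\mathcal P^{(0)},\qquad F(\theta)=\bigg(\frac{\sin(\theta/2)}{\theta/2}\bigg)^2 ,
\end{equation}
which is Eq.~(\ref{main}). The deformation lowers the power, and there is no term linear in $\lambda$.

The leading correction can be checked without special functions. For $w=a^3$, the Lagrangian of Eq.~(\ref{a3}) gains the term $-\lambda^2a^3\dot\phi\,\partial_t^3\phi/24$ at order $\lambda^2$. We evaluate it on the undeformed solution $(1+x)e^{-x}\phi_k$, with $x=ik/aH$ rotated to the real axis. The exponent $-k^3|\phi_k|^2/2H^2$ of the late time wave function then changes by
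\begin{equation*}
 -\frac{\lambda^2k^3|\phi_k|^2}{24}\int_0^\infty(4-5x+x^2)\,e^{-2x}dx=-\frac{\lambda^2k^3|\phi_k|^2}{24}.
\end{equation*}
The variance is multiplied by $1-\theta^2/12$, in agreement with Eq.~(\ref{F}).

For $\nu=3/2$, the uniqueness argument requires
\begin{equation}\label{range}
 \lambda H<2\pi/3 ,
\end{equation}
and this condition is sharp. A frozen mode has $|\chi|\propto e^{3|\xi|/2}$ at late times, so no regular solution freezes when $\theta\ge2\pi/3$.

The threshold is a property of the equation itself. For $2\pi/3<\theta<\pi$, Eq.~(\ref{ms}) is unchanged if $\nu=3/2$ is replaced by $\nu'=2\pi/\theta-3/2$, which is smaller than $\pi/\theta$. The regular vacuum mode is then $u_{\nu'}$, and it decays outside the horizon as $\phi\propto a^{\nu'-3/2}$. If regularity is dropped, we can align the phases $\beta_3$ and add any multiple of $u_{3/2}-u_{\nu'}$ to it. This leaves the early time form unchanged and makes the frozen amplitude arbitrary. The vacuum condition then no longer predicts a spectrum.

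The exact spectrum contains no $(\ln k)^2$ term. The mode equation of \cite{yrw} differs from ours, but the origin of that term can be traced. The super-horizon correction found there is a pure phase $e^{-is}$, with $s$ proportional to $\lambda H$ times the logarithm of the conformal time. Truncating it to $1-is$ before taking the modulus produces $1+s^2$. The omitted second order term of the same exponential cancels the $s^2$.

We now let $H$ and $\varepsilon$ vary slowly. Here we make the usual lowest order slow-roll approximation, evaluating the de Sitter amplitude at $k=aH$, while keeping all orders in $\theta$. This gives
\begin{equation}\label{b9}
 \mathcal P_s^{(\lambda)}=\frac{H^2F(\theta)}{8\pi^2M^2\varepsilon},\quad
 \mathcal P_T^{(\lambda)}=\frac{2H^2F(\theta)}{\pi^2M^2},\quad r=16\varepsilon .
\end{equation}
We have $d\ln\theta/d\ln k=-\varepsilon$ and $d\ln F/d\ln\theta=-2g$, where
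\begin{equation}\label{b10}
 g(\theta)=1-\frac\theta2\cot\frac\theta2=\frac{\theta^2}{12}+\frac{\theta^4}{720}+\cdots .
\end{equation}
The spectral indices and the running are therefore
\begin{align}
 n_s^{(\lambda)}&=1-2\varepsilon-\delta+2\varepsilon g(\theta),\label{ns}\\
 n_T^{(\lambda)}&=-\frac r8\,\frac\theta2\cot\frac\theta2,\label{nt}\\
 \alpha_s^{(\lambda)}&=\alpha_s^{(0)}+2\varepsilon\delta\,g(\theta)-2\varepsilon^2\theta g'(\theta),\label{as}
\end{align}
with $\alpha_s^{(0)}=-2\varepsilon\delta-\dot\delta/H$. The scalar index is raised, and Eq.~(\ref{nt}) replaces the standard consistency relation.

\section{Observational constraints}\label{sec4}

ACT and PLANCK measure the same spectral index. The question for a theory is therefore whether the deformation can raise the prediction of a given inflationary background by about $0.009$.

All Taylor coefficients in Eq.~(\ref{b10}) are positive, so $g$ and $\theta g'$ increase with $\theta$. On the range (\ref{range}) they satisfy $g<1-\pi/3\sqrt3\simeq0.395$ and $\theta g'<0.86$. Eq.~(\ref{ns}) then gives
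\begin{equation}\label{c1}
 0<n_s^{(\lambda)}-n_s^{(0)}<\frac r8\Big(1-\frac{\pi}{3\sqrt3}\Big)\simeq0.049\,r ,
\end{equation}
and the upper limit is approached as $\theta\to2\pi/3$. Combining ACT DR6 and PLANCK with lensing, BAO and BICEP/Keck data gives $r<0.038$ at $95\%$ confidence \cite{act2,bk}. With this limit, and with $|\delta|<0.04$ as the measured $n_s$ requires, we obtain
\begin{equation}\label{c2}
 n_s^{(\lambda)}-n_s^{(0)}<1.9\times10^{-3},\qquad |\alpha_s^{(\lambda)}-\alpha_s^{(0)}|<10^{-4}.
\end{equation}
Table~\ref{tab} lists some values of the closed formulas.

A shift of $0.009$ would require $r>0.18$, which is excluded. For the Starobinsky model with $55$ e-folds, where $\varepsilon\simeq3/(4\cdot55^2)$, the shift is below $2\times10^{-4}$. The fit of \cite{rw} has $\varepsilon=7.6\times10^{-3}$, which corresponds to $r=0.12$. The value $\lambda=5.07\times10^{-30}\,$m at $H=10^{14}\,$GeV, used there to obtain the full shift, has $\theta=2.57$ and violates Eq.~(\ref{range}).

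\begin{table}
\begin{tabular}{ccccc}
\hline
 $\theta$ & ~$\theta/\ln(1+\theta)$~ & ~$F(\theta)$~ & ~$-8n_T/r$~ & $n_s^{(\lambda)}-n_s^{(0)}$\\
\hline
 $0.5$ & $1.233$ & $0.979$ & $0.979$ & $1.0\times10^{-4}$\\
 $1$ & $1.443$ & $0.919$ & $0.915$ & $4.0\times10^{-4}$\\
 $1.5$ & $1.637$ & $0.826$ & $0.805$ & $9.3\times10^{-4}$\\
 $2\pi/3$ & $1.854$ & $0.684$ & $0.605$ & $1.9\times10^{-3}$\\
\hline
\end{tabular}
\caption{The factor of \cite{rw}, the exact factor, the consistency ratio, and the shift of the scalar index at $r=0.038$. The last row gives limiting values.}\label{tab}
\end{table}

We next ask what the data say about $\lambda$. Fix the scalar amplitude $A_s$ together with $r$, $n_s$ and $\alpha_s$, and choose any $\theta$ in $(0,2\pi/3)$. Eq.~(\ref{b9}) determines $\varepsilon$ and $H$, Eq.~(\ref{ns}) determines $\delta$, and Eq.~(\ref{as}) determines $\dot\delta$. All four observables are thus reproduced for every $\theta$, and a likelihood built from them is flat along this direction. A preferred non-zero $\lambda$ can arise from them only through priors on the background parameters.

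The tensor sector does carry information. Setting $\mathcal P_T^{(\lambda)}=rA_s$ in Eq.~(\ref{b9}) eliminates $H$ and gives
\begin{equation}\label{c3}
 \lambda=\frac{2\sqrt2\,\sin(\theta/2)}{\pi M\sqrt{rA_s}}<\frac{\sqrt6}{\pi M\sqrt{rA_s}} .
\end{equation}
With $A_s=2.1\times10^{-9}$ \cite{planck} and $M^{-1}=8.10\times10^{-35}\,$m, this becomes
\begin{equation}\label{c4}
 \lambda<1.4\times10^{-29}\Big(\frac{0.01}{r}\Big)^{1/2}\,{\rm m}.
\end{equation}
The bound needs no assumed value of $H$, but it takes effect only once $r$ is detected. A further measurement of $n_T$ would fix $\theta$ through Eq.~(\ref{nt}), and hence $\lambda$. This would be very demanding, since $|n_T|<5\times10^{-3}$.

\section{Conclusion}\label{sec5}

We have solved the minimally coupled $\kappa$-deformed mode equation in de Sitter space to all orders in $\lambda H$. The spectrum is given by Eq.~(\ref{exact}). For a massless field it follows from the commutative one by the replacement $H\to(2/\lambda)\sin(\lambda H/2)$. Changing the basis within the family (\ref{a1}) alters the dispersion relation, but it changes the frozen mode only by a phase. For the real field, the runaway-free vacuum is unique and freezes precisely when $\lambda H<2\pi/3$.

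At lowest order in slow roll, the deformation raises $n_s$, in the direction suggested in \cite{rw}, but by at most about $0.049\,r$. It therefore cannot supply the difference between the ACT and PLANCK values, and present data give no evidence for a non-zero $\lambda$ in this model. Its characteristic predictions are the consistency relation (\ref{nt}) and the bound (\ref{c4}).

These results concern the free theory (\ref{a3}) on an undeformed background. Non-minimal couplings of order $\lambda^2H^2$ would change the function $F$, and fixing them requires a $\kappa$-deformed gravitational action. We have not examined whether the runaway solutions can be excluded consistently once interactions are included. The exact modes (\ref{b3}) provide a starting point for that question and for the bispectrum.

\end{document}
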